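\documentclass{article}
\usepackage{amsthm,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\title{An Elementary Proof of the Gaussian Approximation for Second Order Statistics of Time Series under Weak Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Paparoditis and Politis proved a Gaussian approximation theorem for the maximum of linear combinations of sample autocovariances of a time series that need not be strictly stationary. This paper gives a short, self-contained proof. It applies Lindeberg's method once, to the Doob martingale of the vector of sample autocovariances, and obtains the required anti-concentration by a change of scale. No blocks, finite-memory approximation, martingale moment inequality or high-dimensional limit theorem is used. For $T$ observations and maximum lag $d$, the error is $O((d^{17}/T)^{1/8})$ for any number of linear combinations, under assumptions weaker than the original ones. The results on autocorrelations, autoregressive coefficients and the second-order wild bootstrap are recovered as well.
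\end{abstract}

\section{Introduction}

Autocovariances, autocorrelations and best linear predictors are defined for every weakly stationary time series. The distribution of their estimators, however, involves more than second moments, and it has mostly been studied under strict stationarity; see, e.g., Xiao and Wu (2014) for the maximum of sample autocovariances. Zhang, Paparoditis and Politis (2024), hereafter ZPP, dispensed with this assumption. Their main result, Theorem 1, is a Gaussian approximation for the maximum of $p_1$ linear combinations of the sample autocovariances at lags $0,\dots,d$, where $p_1$ and $d$ may grow with the sample size $T$. Their Theorems 2--4 build on it. (Numbering and hypotheses are quoted from the arXiv version.)

The proof in ZPP treats the problem as $p_1$-dimensional. It combines Burkholder's inequality, a finite-memory approximation, big and small blocks, and the smooth maximum, Gaussian comparison and anti-concentration tools of Chernozhukov et al.\ (2013, 2015). Blocks also underlie the approximations for maxima in Zhang and Wu (2017), Zhang and Cheng (2018) and Chang et al.\ (2024). The Wasserstein bounds of Mies and Steland (2023) and Liu et al.\ (2025) for non-stationary vectors offer another route to results of this kind. They allow a larger dimension than we do, and they combine blocks with the coupling of Eldan et al.\ (2020). Recently, Jirak et al.\ (2026) obtained optimal rates for stationary processes with moments of logarithmic order, by a long argument.

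The theorem of ZPP needs none of this machinery, for two reasons. First, whatever $p_1$ is, the statistic is a seminorm of a single vector in $\R^{d+1}$, and the hypotheses of ZPP force $d=o(T^{1/40})$. We may therefore lose powers of $d$, and crude coordinatewise bounds suffice. Second, this vector is exactly a sum of martingale differences, whose conditional covariances depend only weakly on each past innovation. The following example shows how that is used.

\begin{example}
Let $X_i=e_i$ be i.i.d., bounded and standardized. At lag one the martingale differences are $D_t=T^{-1/2}e_te_{t-1}$. Replacing $D_t$ by a normal variable with variance $1/T$ leaves the second order Taylor term $\frac12\Cov(h(M_{t-1}),D_t^2)$, where $M_{t-1}=\sum_{s<t}D_s$ and $h$ is Lipschitz. The only innovation shared by $M_{t-1}$ and $D_t$ is $e_{t-1}$, and it moves $M_{t-1}$ by $O(T^{-1/2})$. Hence this covariance is $O(T^{-3/2})$, as small as the third order remainder.
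\end{example}

The ingredients have precedents. The replacement method is due to Lindeberg (1922); see Bolthausen (1982) for martingales and Rio (1995) for mixing sequences. Closest to our use of it is Dedecker et al.\ (2021), who compare a scalar non-stationary martingale with Gaussian increments having the unconditional variances. Our covariance inequality is a standard relative of Efron and Stein (1981). Normal approximation through resampling differences goes back to Chatterjee (2008); see Lachi\`eze-Rey and Peccati (2017) for second order differences and Dung (2018) for vectors. Lemma~\ref{lem.lindeberg} below belongs to this family. The effect of resampling one innovation on a martingale difference is also estimated in Section 2.4 of Jirak et al.\ (2026) and in the preprint arXiv:2612.37251. The scaling inequality for Gaussian measures, the smoothing by convolution, and the comparison of Gaussian vectors by adding noise are folklore. Our contribution is the reduction to dimension $d+1$ and the short proof that these ingredients then give.

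Section~\ref{sec.dep} states three lemmas and the main theorem. Section~\ref{sec.max} treats sample autocovariances, autocorrelations and autoregressive (AR) coefficients, Section~\ref{sec.boot} treats the bootstrap, and Section~\ref{sec.concl} concludes. Proofs are in the appendices. The main theorem needs only Appendices~\ref{app.prelim} and~\ref{app.main}.

\textbf{Notation: } We write $|v|_q$ for the $\ell^q$ norm of a vector, $|M|_2$ for the operator norm of a matrix, and $\|U\|_q=(\E|U|^q)^{1/q}$. Vectors in $\R^{d+1}$ are indexed by $0,\dots,d$, where $d\ge1$, and $\partial_j=\partial/\partial v_j$. The constant $C$ may change from line to line. It may depend on the constants in the assumptions, but not on $T$, $d$ or $p_1$. Limits are taken as $T\to\infty$.

\section{Short range dependent random sequences}\label{sec.dep}

Let $e_t,e_t^\dagger$, $t\in\mathbf Z$, be independent, with $e_t^\dagger$ distributed as $e_t$. Put $\F_t=\sigma(e_s:s\le t)$ and
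\[
X_i=g_i(\dots,e_{i-1},e_i),\qquad i\in\mathbf Z.
\]
The functions $g_i$ and the laws of the $e_i$ may vary with $i$ and with $T$. For a function $U$ of the two sequences, let $U^{(t)}$ be the result of interchanging $e_t$ and $e_t^\dagger$, and let $\Delta_tU=U-U^{(t)}$. The interchanges commute and preserve the joint law, so
\begin{equation}\label{eq.rules}
\Delta_s\Delta_t=\Delta_t\Delta_s,\qquad \|\Delta_tU\|_q\le2\|U\|_q,\qquad
\Delta_s(UW)=(\Delta_sU)W+U^{(s)}\Delta_sW .
\end{equation}
The dependence measure of Wu (2005) is $\delta_m(r)=\sup_i\|\Delta_{i-r}X_i\|_m$. It vanishes for $r<0$.

\begin{definition}[Short range dependence, as in ZPP]
The $X_i$ are $(m,\alpha)$-short range dependent if $\E X_i=0$, $\sup_i\|X_i\|_m\le C$, and $\sum_{r\ge k}\delta_m(r)\le C(1+k)^{-\alpha}$ for all $k\ge0$.
\end{definition}

Summing over $k$ gives $\sum_r(1+r)\delta_m(r)\le C$ if $\alpha>1$. In the same way, $\sum_r(1+r)^2\delta_m(r)\le C$ if $\alpha>2$.

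The first lemma holds for any function of independent variables.

\begin{lemma}\label{lem.lindeberg}
Let $S$ be a centered, $\F_T$-measurable vector in $\R^{d+1}$ with finite third moments, and let $G\sim\mathcal N(0,\Cov(S))$. Define
\[
u_t=\sum_{j=0}^d\|\Delta_tS_j\|_3,\qquad w_{s,t}=\sum_{j=0}^d\|\Delta_s\Delta_tS_j\|_3 .
\]
Suppose $f$ has bounded continuous derivatives up to order three, and every third order partial derivative is bounded by $L$. Then
\[
|\E f(S)-\E f(G)|\le L\Big(\sum_{t\le T}u_t^3+\sum_{s<t\le T}u_su_tw_{s,t}\Big).
\]
\end{lemma}

We apply it to the vector $V=(V_0,\dots,V_d)^\top$ given by
\[
Y_{i,j}=X_iX_{i-j}-\E X_iX_{i-j},\qquad V_j=\frac1{\sqrt T}\sum_{i=1}^TY_{i,j}.
\]
From now on $\Gamma=\Cov(V)$ and $G\sim\mathcal N(0,\Gamma)$. The matrix $\Gamma$ may be singular.

\begin{lemma}\label{lem.products}
If the $X_i$ are $(m,\alpha)$-short range dependent with $m\ge6$ and $\alpha>1$, then for $j=0,\dots,d$,
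\[
\sup_t\|\Delta_tV_j\|_3\le\frac C{\sqrt T},\qquad
\sum_t\|\Delta_tV_j\|_3\le C\sqrt T,\qquad
\sup_t\sum_{s<t}\|\Delta_s\Delta_tV_j\|_3\le\frac{Cd}{\sqrt T}.
\]
\end{lemma}

Given vectors $a_1,\dots,a_{p_1}\in\R^{d+1}$, define the seminorm $N$ and the distribution function $H$ by
\begin{equation}\label{eq.NH}
N(v)=\max_{k=1,\dots,p_1}|a_k^\top v|,\qquad H(x)=\Prob(N(G)\le x).
\end{equation}

\begin{lemma}\label{lem.anti}
If $a_k^\top\Gamma a_k\ge c^2$ for some $k$ and some $c>0$, then $H$ is Lipschitz with constant $(d+1)/c$.
\end{lemma}

We can now state the main result.

\begin{theorem}[Gaussian approximation]\label{thm.main}
Let the $X_i$ be $(m,\alpha)$-short range dependent with $m\ge6$ and $\alpha>1$. Let $d$ and $p_1$ be any positive integers, and let $A,c>0$ be constants. Suppose $\max_k\sum_{j=0}^da_{kj}^2\le A^2$, put
\[
Z_{i,k}=\sum_{j=0}^da_{kj}(X_iX_{i-j}-\E X_iX_{i-j}),\qquad k=1,\dots,p_1,
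\]
and suppose $\|T^{-1/2}\sum_{i=1}^TZ_{i,k}\|_2\ge c$ for at least one $k$. Let $\xi_1,\dots,\xi_{p_1}$ be centered and jointly normal with $\E\xi_k\xi_l=T^{-1}\sum_{i,i'=1}^T\E Z_{i,k}Z_{i',l}$. Then
\[
\sup_{x\in\R}\Big|\Prob\Big(\max_k\Big|\frac1{\sqrt T}\sum_{i=1}^TZ_{i,k}\Big|\le x\Big)-\Prob\Big(\max_k|\xi_k|\le x\Big)\Big|
\le C\Big(\frac{d^{17}}T\Big)^{1/8}.
\]
\end{theorem}

\begin{remark}\label{rem.full}
Theorem~\ref{thm.main} contains Theorem 1 of ZPP. That theorem assumes $m\ge8$, $\alpha>2$, $d=O(T^{\mathcal B})$, $p_1=O(T^{\alpha_{p_1}})$ with $\alpha_{p_1}\ge0$, the variance bound for every $k$, and five inequalities involving exponents $0<\alpha_s<\alpha_l<1$. It concludes that the above supremum is $o(1)$. Two of the five inequalities are
\[
8\alpha\mathcal B+\alpha_s<\alpha_l\quad\text{and}\quad\frac{12\alpha_{p_1}}m+12\alpha\mathcal B+\alpha_l<1 .
\]
Adding them gives $20\alpha\mathcal B<1$, so $\mathcal B<1/40$. Therefore $d^{17}/T=O(T^{-23/40})$, and our bound tends to zero.
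\end{remark}

\section{Asymptotic distribution of the maximum of second order statistics}\label{sec.max}

In this section and the next, $\{X_i\}$ is also weakly stationary. Put $\sigma_j=\E X_iX_{i-j}$ and $\widehat\sigma_j=T^{-1}\sum_{i=j+1}^TX_iX_{i-j}$, and let $\sigma,\widehat\sigma\in\R^{d+1}$ be the corresponding vectors. The parameters $\Phi_k(\sigma)$ are estimated by $\Phi_k(\widehat\sigma)$ in one of three cases.
\begin{itemize}
\item[(i)] \emph{Autocovariances:} $\Phi_k(v)=v_k$, with $k$ in a non-empty subset of $\{0,\dots,d\}$.
\item[(ii)] \emph{Autocorrelations:} $\Phi_k(v)=v_k/v_0$, with $k$ in a non-empty subset of $\{1,\dots,d\}$. Here we assume $\sigma_0>c$.
\item[(iii)] \emph{AR coefficients:} $d=p=O(1)$ and $(\Phi_1(v),\dots,\Phi_p(v))^\top=\Sigma(v)^{-1}(v_1,\dots,v_p)^\top$, where $\Sigma(v)=\{v_{|j-l|}\}_{j,l=1,\dots,p}$. Here we assume that the smallest eigenvalue of $\Sigma(\sigma)$ exceeds $c$.
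\end{itemize}
Where these formulas are undefined, $\Phi_k$ may be given any value. Define $N$ and $H$ by \eqref{eq.NH} with $a_k=\nabla\Phi_k(\sigma)$.

\begin{theorem}\label{thm.stat}
Let $\{X_i\}$ be weakly stationary and $(m,\alpha)$-short range dependent with $m\ge6$ and $\alpha>1$. Suppose $d^{17}=o(T)$ and $a_k^\top\Gamma a_k\ge c^2$ for at least one $k$. Then, in each of the cases (i)--(iii),
\[
\sup_{x\in\R}\Big|\Prob\Big(\sqrt T\max_k|\Phi_k(\widehat\sigma)-\Phi_k(\sigma)|\le x\Big)-H(x)\Big|=o(1).
\]
\end{theorem}

\begin{remark}
The gradients $a_k$ are the coefficient vectors of the linearizations in Theorems 2 and 3 of ZPP, so $H$ is their Gaussian law. Their Theorem 2 assumes the two inequalities of Remark~\ref{rem.full}, and their Theorem 3 has $p=O(1)$. Both therefore follow from Theorem~\ref{thm.stat}.
\end{remark}

\section{Bootstrap based inference}\label{sec.boot}

Since $H$ depends on the unknown $\Gamma$, it has to be estimated. ZPP use the second-order wild bootstrap, which applies the dependent wild bootstrap of Shao (2010) to lagged products. Let $K\ge0$ be symmetric, continuously differentiable, integrable and decreasing on $[0,\infty)$, with $K(0)=1$ and a non-negative, integrable Fourier transform. Let $k_T\ge1$ be a bandwidth. Draw, independently of the data, a centered Gaussian vector $(\varepsilon_1,\dots,\varepsilon_T)$ with covariance matrix $\mathbf K=\{K((i-i')/k_T)\}_{i,i'=1,\dots,T}$, and set
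\[
\widehat\sigma_j^*=\widehat\sigma_j+\frac1T\sum_{i=j+1}^T(X_iX_{i-j}-\widehat\sigma_j)\varepsilon_i,\qquad j=0,\dots,d.
\]
Write $\Prob^*$ for probability given the data. Under $\Prob^*$, the vector $V^*=\sqrt T(\widehat\sigma^*-\widehat\sigma)$ is centered Gaussian. Denote its covariance matrix by $\widehat\Gamma$.

\begin{lemma}\label{lem.cov}
Let $\{X_i\}$ be weakly stationary and $(m,\alpha)$-short range dependent with $m\ge8$ and $\alpha>2$, and let $d^2\le T$. Then
\[
\max_{j,l}\E|\widehat\Gamma_{jl}-\Gamma_{jl}|\le Cd^2\big(k_T^{-1}+k_TT^{-1/2}\big).
\]
\end{lemma}

\begin{theorem}\label{thm.boot}
Assume the conditions of Theorem~\ref{thm.stat} with $m\ge8$ and $\alpha>2$, and suppose $\omega_T=d^7(k_T^{-1}+k_TT^{-1/2})\to0$. Then, in each of the cases (i)--(iii),
\[
\sup_{x\in\R}\Big|\Prob^*\Big(\sqrt T\max_k|\Phi_k(\widehat\sigma^*)-\Phi_k(\widehat\sigma)|\le x\Big)-H(x)\Big|=O_p(\omega_T^{1/3}).
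\]
\end{theorem}

\begin{remark}
Theorem 4 of ZPP assumes $d=O(T^\beta)$, with $\beta=0$ in case (iii). It also assumes that $v_TT^{7\alpha\beta}$ and $k_TT^{8\beta/m+7\alpha\beta-1/2}$ tend to zero, for a sequence $v_T$ that is eventually at least $1/k_T$. The sum of these two quantities bounds $\omega_T$ up to a constant. ZPP obtain the sixth root of that sum as the rate in case (i), and $o_p(1)$ in the other cases. Hence Theorem~\ref{thm.boot} contains their theorem.
\end{remark}

\section{Conclusions}\label{sec.concl}

The Gaussian approximation theorem of ZPP follows from a Taylor expansion along the Doob martingale, a covariance inequality and a change of scale. The proof removes the restriction on the number of linear combinations, weakens the moment and dependence conditions, and gives a rate. We have not optimized the exponents. The method loses powers of $d$, so it does not replace the high-dimensional theory when the number of lags is comparable to the sample size.

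\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item \emph{Berry--Esseen bounds for $L^p(d)$-near-epoch dependent random variables and their applications} (2026). Preprint, arXiv:2612.37251.
\item Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10, 672--688.
\item Chang, J., Chen, X. and Wu, M. (2024). Central limit theorems for high dimensional dependent data. \emph{Bernoulli} 30, 712--742.
\item Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} 162, 47--70.
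\item Dedecker, J., Merlev\`ede, F. and Rio, E. (2021). Rates of convergence in the central limit theorem for martingales in the non stationary setting. arXiv:2101.06956.
\item Dung, N. T. (2018). Explicit rates of convergence in the multivariate CLT for nonlinear statistics. arXiv:1808.08053.
\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9, 586--596.
\item Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2494--2524.
\item Jirak, M., Peer, D. and Wu, W. B. (2026). Gaussian approximation for maxima under physical dependence. arXiv:2612.26982.
\item Lachi\`eze-Rey, R. and Peccati, G. (2017). New Berry--Esseen bounds for functionals of binomial point processes. \emph{Ann. Appl. Probab.} 27, 1992--2031.
\item Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15, 211--225.
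\item Liu, M., Yang, J. and Zhou, Z. (2025). Wasserstein and convex Gaussian approximations for non-stationary time series of diverging dimensionality. arXiv:2506.08723.
\item Mies, F. and Steland, A. (2023). Sequential Gaussian approximation for nonstationary time series in high dimensions. \emph{Bernoulli} 29, 3114--3140.
\item Rio, E. (1995). About the Lindeberg method for strongly mixing sequences. \emph{ESAIM Probab. Statist.} 1, 35--61.
\item Shao, X. (2010). The dependent wild bootstrap. \emph{J. Amer. Statist. Assoc.} 105, 218--235.
\item Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\item Xiao, H. and Wu, W. B. (2014). Portmanteau test and simultaneous inference for serial covariances. \emph{Statist. Sinica} 24, 577--599.
\item Zhang, D. and Wu, W. B. (2017). Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45, 1895--1919.
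\item Zhang, X. and Cheng, G. (2018). Gaussian approximation for high dimensional vector under physical dependence. \emph{Bernoulli} 24, 2640--2675.
\item Zhang, Y., Paparoditis, E. and Politis, D. N. (2024). Simultaneous statistical inference for second order parameters of time series under weak conditions. \emph{Ann. Statist.} 52, 2375--2399. arXiv:2110.14067.
\end{list}
\endgroup

\appendix
\numberwithin{equation}{section}

\section{Appendix: Preliminary Results}\label{app.prelim}

Let $U\in L^q$ and $W\in L^{q'}$ be $\F_T$-measurable, where $1<q<\infty$ and $1/q+1/q'=1$. Since $\E(U^{(s)}|\F_s)=\E(U|\F_{s-1})$, we have
\begin{equation}\label{eq.proj}
P_sU:=\E(U|\F_s)-\E(U|\F_{s-1})=\E(\Delta_sU|\F_s).
\end{equation}
By the backward martingale convergence theorem and Kolmogorov's zero-one law, $\E(U|\F_s)\to\E U$ in $L^q$ as $s\to-\infty$. Thus $U-\E U=\sum_{s\le T}P_sU$ in $L^q$, and likewise for $W$ in $L^{q'}$. Martingale differences are orthogonal, so $\Cov(U,W)=\sum_s\E(P_sU\,P_sW)$. The inequalities of H\"older and Jensen now give
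\begin{equation}\label{eq.covineq}
|\Cov(U,W)|\le\sum_s\|\Delta_sU\|_q\|\Delta_sW\|_{q'}.
\end{equation}

\section{Proof of results of Section \ref{sec.dep}}\label{app.main}

\begin{proof}[Proof of Lemma~\ref{lem.lindeberg}]
For $t\le T$ put $M_t=\E(S|\F_t)$ and $D_t=M_t-M_{t-1}=\E(\Delta_tS|\F_t)$. Let $s<t$. Since $S$ and $\Delta_tS$ do not involve $e_s^\dagger$, we may add $e_s^\dagger$ to the conditioning in $M_{t-1}$ and $D_t$. The enlarged conditional expectations commute with the interchange at $s$, so
\[
\Delta_sM_{t-1}=\E(\Delta_sS|\F_{t-1},e_s^\dagger),\qquad\Delta_sD_t=\E(\Delta_s\Delta_tS|\F_t,e_s^\dagger).
\]
By Jensen's inequality,
\begin{equation}\label{eq.three}
\sum_j\|D_{t,j}\|_3\le u_t,\qquad\sum_j\|\Delta_sM_{t-1,j}\|_3\le u_s,\qquad\sum_j\|\Delta_sD_{t,j}\|_3\le w_{s,t}.
\end{equation}

Take $\eta_t\sim\mathcal N(0,\E D_tD_t^\top)$, $t\le T$, independent of one another and of the innovations, and put $R_t=\sum_{t<s\le T}\eta_s$. Then $M_T+R_T=S$. As $t\to-\infty$, we have $M_t\to0$ in $L^2$ and $\Cov(R_t)\to\Cov(S)$, so $\E f(M_t+R_t)\to\E f(G)$. With $f_t(v)=\E f(v+R_t)$, telescoping gives
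\begin{equation}\label{eq.telescope}
\E f(S)-\E f(G)=\sum_{t\le T}\E\big[f_t(M_{t-1}+D_t)-f_t(M_{t-1}+\eta_t)\big].
\end{equation}

The third order partial derivatives of $f_t$ are bounded by $L$. Expand both terms in the bracket around $M_{t-1}$. The linear terms have mean zero. Since $\eta_t$ is independent of $M_{t-1}$ and has the covariance of $D_t$, the $t$-th summand in \eqref{eq.telescope} is at most
\begin{equation}\label{eq.taylor}
\frac12\sum_{j,l}\big|\Cov\big(\partial_j\partial_lf_t(M_{t-1}),D_{t,j}D_{t,l}\big)\big|+\frac L6\big(\E|D_t|_1^3+\E|\eta_t|_1^3\big)
\end{equation}
in absolute value. A standard normal variable has third absolute moment less than $2$, so $\|\eta_{t,j}\|_3\le2^{1/3}\|D_{t,j}\|_3$. By Minkowski's inequality and \eqref{eq.three}, the second term of \eqref{eq.taylor} is at most $Lu_t^3/2$.

For the first term we use \eqref{eq.covineq} with $q=3$. Only the indices $s<t$ contribute, because $M_{t-1}$ is $\F_{t-1}$-measurable. For these, the mean value theorem, the product rule in \eqref{eq.rules}, and \eqref{eq.three} give
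\[
\|\Delta_s\{\partial_j\partial_lf_t(M_{t-1})\}\|_3\le Lu_s,\qquad
\sum_{j,l}\|\Delta_s(D_{t,j}D_{t,l})\|_{3/2}\le2u_tw_{s,t}.
\]
So the first term of \eqref{eq.taylor} is at most $L\sum_{s<t}u_su_tw_{s,t}$. Summing over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.products}]
By the product rule and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.theta}
\|\Delta_sY_{i,j}\|_{m/2}\le\theta_j(i-s),\qquad\text{where }\ \theta_j(r)=C\{\delta_m(r)+\delta_m(r-j)\}.
\end{equation}
Here $\theta_j(r)=0$ for $r<0$, $\sum_r\theta_j(r)\le C$, and $\sum_rr\theta_j(r)\le Cd$. Since $m/2\ge3$, we have $\|\Delta_tV_j\|_3\le T^{-1/2}\sum_{i=1}^T\theta_j(i-t)$. This gives the first two bounds.

Next, $\Delta_tY_{i,j}=0$ for $i<t$, while $\|\Delta_s\Delta_tY_{i,j}\|_3\le2\|\Delta_sY_{i,j}\|_3$ by \eqref{eq.rules}. Therefore
\[
\sum_{s<t}\|\Delta_s\Delta_tV_j\|_3\le\frac2{\sqrt T}\sum_{s<t}\sum_{i\ge t}\theta_j(i-s)=\frac2{\sqrt T}\sum_rr\theta_j(r)\le\frac{Cd}{\sqrt T}.\qedhere
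\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.anti}]
For $y\ge0$ we have $H(y)\le\Prob(|a_k^\top G|\le y)\le y/c$. As $H$ vanishes on $(-\infty,0]$, it suffices to consider $0<x<y$. Put $\lambda=x/y$ and $B=\{z:N(\Gamma^{1/2}z)\le y\}$, and let $\phi$ be the standard normal density on $\R^{d+1}$. Since $N$ is homogeneous and $\phi(\lambda z)\ge\phi(z)$,
\[
H(x)=\int_{\lambda B}\phi(z)\,dz=\lambda^{d+1}\int_B\phi(\lambda z)\,dz\ge\lambda^{d+1}H(y).
\]
Hence $H(y)-H(x)\le(1-\lambda^{d+1})H(y)\le(d+1)(1-\lambda)y/c=(d+1)(y-x)/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We have $T^{-1/2}\sum_iZ_{i,k}=a_k^\top V$, and we may take $\xi_k=a_k^\top G$. So we must compare $\Prob(N(V)\le x)$ with $H(x)$.

Fix a smooth probability density $\varphi$ supported in $[-1,1]$. For $\tau>0$ define
\[
f_x(v)=\int_{\{N(z)\le x\}}\ \prod_{j=0}^d\frac1\tau\varphi\Big(\frac{z_j-v_j}\tau\Big)\,dz .
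\]
A third order partial derivative acts on at most three factors, and the other factors integrate to one. It is therefore bounded by $L=C\tau^{-3}$, with $C$ depending only on $\varphi$. Where the integrand is non-zero, $|N(z)-N(v)|\le A|z-v|_2\le h:=A\tau\sqrt{d+1}$. Hence, for all $x$,
\begin{equation}\label{eq.sandwich}
\mathbf 1\{N(v)\le x-h\}\le f_x(v)\le\mathbf 1\{N(v)\le x+h\}.
\end{equation}

Take $S=V$ in Lemma~\ref{lem.lindeberg}. Summing the bounds of Lemma~\ref{lem.products} over $j$ gives
\[
\sup_tu_t\le CdT^{-1/2},\qquad\sum_tu_t\le CdT^{1/2},\qquad\sup_t\sum_{s<t}w_{s,t}\le Cd^2T^{-1/2}.
\]
Thus $|\E f_x(V)-\E f_x(G)|\le b:=C\tau^{-3}d^4T^{-1/2}$ for all $x$. By \eqref{eq.sandwich},
\[
H(x-2h)-b\le\E f_{x-h}(V)\le\Prob(N(V)\le x)\le\E f_{x+h}(V)\le H(x+2h)+b .
\]
Lemma~\ref{lem.anti} now yields
\[
\sup_x|\Prob(N(V)\le x)-H(x)|\le C\big(d^{3/2}\tau+\tau^{-3}d^4T^{-1/2}\big).
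\]
The choice $\tau=(d^5/T)^{1/8}$ makes both terms equal to $(d^{17}/T)^{1/8}$.
\end{proof}

\section{Proof of Theorem \ref{thm.stat}}

We begin with three facts that are also used for the bootstrap.

First, for a real random variable $R$ write $\varrho(R)=\sup_x|\Prob(R\le x)-H(x)|$. By Lemma~\ref{lem.anti}, for any $R$, $R'$ and $h>0$,
\begin{equation}\label{eq.transfer}
\varrho(R)\le\varrho(R')+Cdh+\Prob(|R-R'|>h).
\end{equation}

Second, $|\sigma_j|\le\sigma_0\le C$. So in each of the cases (i)--(iii) there is a constant $c_0>0$ such that the gradient and Hessian of $\Phi_k$ have $|\cdot|_2$ norm at most $C$ on the ball $|v-\sigma|_2\le c_0$, uniformly in $k$ and $T$. For $v,v'$ in this ball, the mean value theorem gives
\begin{equation}\label{eq.linear}
\Big|\max_k|\Phi_k(v')-\Phi_k(v)|-N(v'-v)\Big|\le C\big(|v-\sigma|_2^2+|v'-\sigma|_2^2\big).
\end{equation}

Third, put $\widehat V=\sqrt T(\widehat\sigma-\sigma)$, so that $V_j-\widehat V_j=T^{-1/2}\sum_{i=1}^jX_iX_{i-j}$. By \eqref{eq.covineq} and Lemma~\ref{lem.products}, $\Gamma_{jj}\le\sum_t\|\Delta_tV_j\|_2^2\le C$. Hence, for $d^2\le T$,
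\begin{equation}\label{eq.size}
\|V_j-\widehat V_j\|_2\le CdT^{-1/2},\qquad\|\widehat V_j\|_2\le C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.stat}]
Let $R=\sqrt T\max_k|\Phi_k(\widehat\sigma)-\Phi_k(\sigma)|$. By \eqref{eq.size}, $|\widehat V|_2^2=O_p(d)$, so $\widehat\sigma$ lies in the ball with probability tending to one. On that event, \eqref{eq.linear} and \eqref{eq.size} give
\[
|R-N(V)|\le CT^{-1/2}|\widehat V|_2^2+C|\widehat V-V|_2=O_p(d^{3/2}T^{-1/2})=o_p(1/d).
\]
Theorem~\ref{thm.main} gives $\varrho(N(V))\to0$. By \eqref{eq.transfer} with $h=\epsilon/d$, we get $\limsup\varrho(R)\le C\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{Proof of results of Section \ref{sec.boot}}

\begin{proof}[Proof of Lemma~\ref{lem.cov}]
The assumptions on $K$ give $0\le1-K(x)\le C|x|$ and $\sum_{u\in\mathbf Z}K(u/k_T)\le Ck_T$. The latter implies $|\mathbf K|_2\le Ck_T$. Let $y_j,\widehat y_j\in\R^T$ have entries $Y_{i,j}$ and $(X_iX_{i-j}-\widehat\sigma_j)\mathbf 1\{i>j\}$, respectively. Then $\widehat\Gamma_{jl}=T^{-1}\widehat y_j^\top\mathbf K\widehat y_l$. Put $\widetilde\Gamma_{jl}=T^{-1}y_j^\top\mathbf Ky_l$.

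We have $\E|y_j|_2^2\le CT$ and, by \eqref{eq.size}, $\E|\widehat y_j-y_j|_2^2\le Cd+\E\widehat V_j^2\le Cd$. The Cauchy--Schwarz inequality gives
\[
\E|\widehat\Gamma_{jl}-\widetilde\Gamma_{jl}|\le Ck_T\sqrt{d/T}.
\]

For $1\le i\le i+u\le T$, \eqref{eq.covineq} and \eqref{eq.theta} give $|\E Y_{i,j}Y_{i+u,l}|\le C\sum_{r\ge u}\theta_l(r)$, since only the indices $s\le i$ contribute. As $\alpha>2$, we have $\sum_rr^2\theta_l(r)\le Cd^2$. Therefore
\[
|\E\widetilde\Gamma_{jl}-\Gamma_{jl}|\le C\sum_{u\ge1}\frac u{k_T}\sum_{r\ge u}\{\theta_j(r)+\theta_l(r)\}\le\frac{Cd^2}{k_T}.
\]

Finally, $\widetilde\Gamma_{jl}=T^{-1}\sum_uK(u/k_T)Q_u$, where $Q_u$ is the sum of $Y_{i,j}Y_{i+u,l}$ over those $i$ with $1\le i\le T$ and $1\le i+u\le T$. As $m\ge8$, the product rule and \eqref{eq.theta} give
\[
\|\Delta_sQ_u\|_2\le C\sum_{i=1}^T\{\theta_j(i-s)+\theta_l(i-s)\}.
\]
The right side is at most $C$, and its sum over $s$ is at most $CT$. By \eqref{eq.covineq}, $\Var(Q_u)\le CT$, and so $\|\widetilde\Gamma_{jl}-\E\widetilde\Gamma_{jl}\|_2\le Ck_TT^{-1/2}$. Adding the three bounds proves the lemma.
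\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.boot}]
Let $\varrho^*$ denote $\varrho$ computed under $\Prob^*$. Put $h=\omega_T^{1/3}/d$ and $\kappa=\sum_{j,l}|\widehat\Gamma_{jl}-\Gamma_{jl}|$. Then $|\widehat\Gamma-\Gamma|_2\le\kappa$, and $\kappa=O_p(\omega_T/d^3)$ by Lemma~\ref{lem.cov}.

Given the data, take $\zeta\sim\mathcal N(0,\kappa I)$ and $\zeta'\sim\mathcal N(0,\widehat\Gamma-\Gamma+\kappa I)$, with $V^*$, $G$, $\zeta$ and $\zeta'$ independent. Then $V^*+\zeta$ and $G+\zeta'$ have the same conditional law. Both $N(\zeta)$ and $N(\zeta')$ have conditional second moment at most $Cd\kappa$. Two applications of \eqref{eq.transfer}, with Chebyshev's inequality, give
\[
\varrho^*(N(V^*))\le Cdh+Cd\kappa h^{-2}=O_p(\omega_T^{1/3}).
\]

Let $R^*=\sqrt T\max_k|\Phi_k(\widehat\sigma^*)-\Phi_k(\widehat\sigma)|$. With probability tending to one, $|\widehat\sigma-\sigma|_2\le c_0/2$. On that event, \eqref{eq.linear} gives $|R^*-N(V^*)|\le CT^{-1/2}(|\widehat V|_2^2+|V^*|_2^2)$ whenever $|V^*|_2\le c_0\sqrt T/2$. Moreover, $|\widehat V|_2^2=O_p(d)$ and $\mathrm{tr}\,\widehat\Gamma\le Cd+\kappa=O_p(d)$. By Markov's inequality,
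\[
\Prob^*(|R^*-N(V^*)|>h)\le C\big(|\widehat V|_2^2+\mathrm{tr}\,\widehat\Gamma\big)\Big(\frac1T+\frac1{h\sqrt T}\Big)=O_p\big(d^2T^{-1/2}\omega_T^{-1/3}\big).
\]
Since $k_T^{-1}+k_TT^{-1/2}\ge T^{-1/4}$, we have $d^2T^{-1/2}\le\omega_T^2$, so the last bound is $O_p(\omega_T^{5/3})$. A final application of \eqref{eq.transfer} gives $\varrho^*(R^*)=O_p(\omega_T^{1/3})$.
\end{proof}

\end{document}
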